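\documentclass[12pt, a4paper]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand\vu{{\bf u}}
\newcommand\vv{{\bf v}}
\newcommand\vw{{\bf w}}
\newcommand\vb{{\bf b}}
\newcommand\vd{{\bf d}}
\newcommand\ve{{\bf e}}
\newcommand\vf{{\bf f}}
\newcommand\vg{{\bf g}}
\newcommand\vh{{\bf h}}
\newcommand\vk{{\bf k}}
\newcommand\vz{{\bf z}}
\newcommand\vA{{\bf A}}
\newcommand\vF{{\bf F}}
\newcommand\vU{{\bf U}}
\newcommand\vV{{\bf V}}
\newcommand\vW{{\bf W}}
\newcommand\vY{{\bf Y}}
\newcommand\R{\mathbb{R}}
\newcommand\bD{\mathbb{D}}
\newcommand\bE{\mathbb{E}}
\newcommand\bF{\mathbb{F}}
\newcommand\bP{\mathbb{P}}
\newcommand\bS{\mathbb{S}}
\newcommand\Id{\mathrm{Id}}
\newcommand\Lw[2]{L^{#1}_{\Phi_{#2}}}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{Global weak solutions for the Navier--Stokes equations in weighted $L^p$ spaces: the optimal range of weights.}
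\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $2<p<+\infty$ and $\Phi_\gamma(x)=(1+|x|^2)^{-\gamma/2}$. Lemari\'e-Rieusset has constructed global weak solutions of the 3D Navier--Stokes equations for data in $L^p(\Phi_\gamma\,dx)$ when $\gamma<2$. We prove that all divergence-free data in this space have a global weak solution if and only if $\gamma<3+\frac p2$. The solution may be chosen suitable for all positive times, or with bounded weighted energy up to $t=0$ and suitable after an arbitrarily short time. We obtain both properties together at the endpoint $\gamma=2$, and for a class of data that may grow like $|x|^\alpha$, $\alpha<\frac12$. Vortex rings show that there is no a priori bound on the local energy when $\gamma>p$.
\end{abstract}

\section*{Introduction}
This paper deals with the Cauchy problem
\begin{equation}\label{NS}\left\{\begin{split}\partial_t\vu=&\Delta\vu-\bP\Div(\vu\otimes\vu)\\ \Div\vu=&0\\ \lim_{t\to0}\vu(t,.)=&\vu_0\end{split}\right.\end{equation}
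on $(0,T)\times\R^3$, where $\bP$ is the Leray projection and $\vu_0$ has infinite energy. Write $\Phi_\gamma(x)=(1+|x|^2)^{-\gamma/2}$ and $\Lw p\gamma=L^p(\R^3,\Phi_\gamma\,dx)$, and let $B_R$ be the ball of radius $R$ centered at the origin.

For a vector field $\phi\in\mathcal D(\R^3)$ one has $\nabla\bP\phi=O(\Phi_4)$. The formula $\langle\bP\Div\bF,\phi\rangle=-\int\bF:\nabla\bP\phi\,dx$ therefore extends $\bP\Div$ to tensors $\bF\in\Lw14$. We use the notion of solution of Lemari\'e-Rieusset \cite{Lem25}: a \emph{weak solution} on $(0,T)$ is a divergence-free field $\vu\in L^2((0,T),\Lw24)$ that satisfies (\ref{NS}) in the sense of distributions. This means that, for every $\phi\in\mathcal D(\R^3)$ and almost every $t$,
\begin{equation}\label{weak}
\int\vu(t)\cdot\phi\,dx=\int\vu_0\cdot\phi\,dx+\int_0^t\!\!\int\big(\vu\cdot\Delta\phi+\vu\otimes\vu:\nabla\bP\phi\big)\,dx\,ds.
\end{equation}
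We always choose the representative that is continuous in time with values in $\mathcal D'$. The solution is \emph{global} if this holds for every finite $T$.

A global weak solution is \emph{suitable for $t>\tau$} \cite{CKN82} if, on the open set $(\tau,+\infty)\times\R^3$, it is locally in $L^\infty_tL^2_x\cap L^2_tH^1_x$, if $\bP\Div(\vu\otimes\vu)=\Div(\vu\otimes\vu)+\nabla P$ with $P$ locally in $L^{3/2}_{t,x}$, and if
\begin{equation}\label{LEI}
\partial_t|\vu|^2+2|\nabla\vu|^2\le\Delta|\vu|^2-\Div\big((|\vu|^2+2P)\vu\big).
\end{equation}
It is a \emph{local energy solution} if it is suitable for $t>0$, if the above norms are finite on every set $(0,T)\times B_R$, and if $\vu(t)\to\vu_0$ in $L^2_{\rm loc}$ as $t\to0$.

Global solutions are known for the following classes of large data:
\begin{itemize}
\item $\vu_0\in L^2$ (Leray \cite{Ler34}) and $\vu_0\in L^p$, $2<p<+\infty$ (Calder\'on \cite{Cal90});
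\item $\vu_0\in L^2_{\rm uloc}$ vanishing at infinity (Lemari\'e-Rieusset \cite{Lem99}), possibly with an added field of $L^3_{\rm uloc}$ whose local oscillation vanishes at infinity (Kwon \& Tsai \cite{KT20});
\item $\vu_0\in\Lw22$ (Fern\'andez-Dalgo \& Lemari\'e-Rieusset \cite{FLR20}) and, more generally (Bradshaw, Kukavica \& Tsai \cite{BKT22}), $\vu_0$ in
\[\mathcal M=\Big\{\vf\in L^2_{\rm loc}\ /\ \lim_{R\to+\infty}R^{-2}\int_{B_R}|\vf|^2\,dx=0\Big\};\]
\item $\vu_0\in\Lw p\gamma$ with $2<p<+\infty$ and $0<\gamma<2$ (Lemari\'e-Rieusset \cite{Lem25}\footnote{The weight is printed as $\Phi_2$ in the statement of \cite[Theorem 1]{Lem25}. The abstract and the proof concern $\Phi_\gamma$ with $\gamma<2$, and the proof requires $2\frac{p-\gamma}{2-\gamma}<r<+\infty$.}), with a solution in $L^\infty((0,T),\Lw22)+L^\infty((0,T),L^r)$ for some $r\in(3,+\infty)$.
\end{itemize}
Local existence is known in further spaces \cite{BCT23,BKO25}; the data for which \cite{BCT23} gives global solutions belong to $\mathcal M$.

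Our main result replaces the condition $\gamma<2$ by the optimal one.

\begin{theorem}\label{theo:main}
Let $2<p<+\infty$ and $\gamma>0$. If $\gamma<3+\frac p2$, every divergence-free $\vu_0\in\Lw p\gamma$ is the initial value of
\begin{itemize}
\item[(A)] a global weak solution that belongs to $L^\infty((0,T),\Lw24)$ for every finite $T$ and is suitable for $t>\tau$, where $\tau>0$ may be prescribed arbitrarily;
\item[(B)] a global weak solution that is suitable for $t>0$ and belongs to $L^\infty((\tau,T),\Lw24)$ for all $0<\tau<T<+\infty$.
\end{itemize}
The same is true for every divergence-free $\vu_0\in\Lw2\delta$ with $\delta<4$, hence for all data in $L^\infty$ or in $L^2_{\rm uloc}$.

If $\gamma\ge3+\frac p2$, there is a smooth divergence-free $\vu_0\in\Lw p\gamma$ for which (\ref{NS}) has no weak solution on any interval $(0,T)$.
\end{theorem}

For $p=2$, the exact range for the existence of weak solutions is $\gamma\le4$ (Proposition \ref{prop:L2}).

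The proof relies on a new existence theorem for local energy solutions. For $0<\theta<1$, let
\[[\vg]_\theta=\sup_{x,y\in\R^3}\frac{|\vg(x)-\vg(y)|}{(1+|x-y|)^\theta}.\]

\begin{theorem}\label{theo:energy}
Let $\vu_0\in\Lw24$ be divergence free. Assume that, for some $\theta\in(0,1)$,
\begin{equation}\label{H}\inf_{\vf\in\mathcal M}\,[\vu_0-\vf]_\theta=0\end{equation}
($\vf$ need not be divergence free). Then (\ref{NS}) has a global local energy solution, which belongs to $L^\infty((0,T),\Lw24)$ for every finite $T$.

This applies to $\vu_0\in\Lw p\gamma$ for $2\le p<+\infty$ and $0<\gamma\le2$. In that case, for every finite $T$,
\begin{equation}\label{class}\vu\in L^\infty((0,T),\Lw2\gamma)+L^\infty((0,T),\Lw p\gamma).\end{equation}
\end{theorem}

For $\gamma<2$ one has $\Lw p\gamma\subset\Lw22+L^r$ \cite{Lem25}, so Theorem \ref{theo:energy} contains the theorem of \cite{Lem25}. It also covers all the data of \cite{FLR20,BKT22}, though not all the rough data of \cite{Lem99,KT20}. Condition (\ref{H}) allows growth at infinity. It holds as soon as $|\nabla\vu_0|\le C\Phi_\epsilon$ for some $\epsilon\in(0,1)$, as one sees by taking $\theta=1-\frac\epsilon2$ and for $\vf$ a smooth truncation of $\vu_0$ to a large ball. An example is $\Phi_{1-\alpha}(x)(-x_2,x_1,0)$ with $0<\alpha<\frac12$. Its energy in $B_R$ is of order $R^{3+2\alpha}$, and any divergence-free field of $\mathcal M+\Lw p2$ may be added to it.

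Theorem \ref{theo:energy} comes from a priori estimates. Our last result shows that such estimates do not exist in the whole range of Theorem \ref{theo:main}. For $p=2$, it shows that those of \cite{FLR20} stop exactly at $\gamma=2$.

\begin{theorem}\label{theo:ring}
Let $2\le p<\gamma$. There are global smooth solutions $\vu_n$ of finite energy and times $t_n\to0$ such that $\|\vu_n(0)\|_{\Lw p\gamma}\to0$ and $\|\vu_n(t_n)\|_{L^2(B_1)}\to+\infty$.
\end{theorem}

To go beyond $\gamma=2$, we split the data a second time, as $\vu_0=\vU+\bP\Div\bS$, where $\vU$ satisfies (\ref{H}) and $\bS\in\Lw14$ is a symmetric tensor. The term $\bP\Div\bS$ is then removed by the Reynolds stress of rapid oscillations. For (A) we use convex integration, in the form due to Buckmaster \& Vicol \cite{BV19} and Buckmaster, Colombo \& Vicol \cite{BCV22}; see \cite{BMS21,CZZ24} for prescribed periodic data and \cite{MNY24} for finite energy on $\R^3$. For (B) we use an inverse cascade of decaying shear flows. That mechanism comes from Coiculescu \& Palasek \cite{CP25} and Cheskidov, Dai \& Palasek \cite{CDP25}. The closest result to (B) is that of Cheskidov \& Hou \cite{CH26}, who construct on the torus, for arbitrary data, solutions that are smooth for $t>0$.

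Neither (A) nor (B) provides an energy inequality at $t=0$, and these solutions need not agree with the classical one when it exists. We do not decide whether all data in $\Lw p\gamma$ have a global \emph{local energy} solution when $2<\gamma<3+\frac p2$; this question is left open for bounded data as well.

\section{Weighted spaces, pressure and compactness}
We fix $\chi\in\mathcal D(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$, and write $\chi_R=\chi(\cdot/R)$. From now on $R$ and $\rho$ range over $\{1,2,4,8,\dots\}$. We set
\[N_\rho(\vf)=\sup_{R\ge\rho}\frac1{R^2}\int_{B_R}|\vf|^2dx,\qquad E_\rho(\vf)=\sum_{R\ge\rho}\frac1{R^4}\int_{B_R}|\vf|^2dx\approx\int\frac{|\vf|^2\,dx}{(\rho+|x|)^4}.\]
Then $E_\rho\le2N_\rho$. As $\rho\to+\infty$, $N_\rho(\vf)\to0$ for $\vf\in\mathcal M$ and $E_\rho(\vf)\to0$ for $\vf\in\Lw24$. For $\gamma>0$ we have $\|\vf\|^p_{\Lw p\gamma}\approx\sum_RR^{-\gamma}\int_{B_R}|\vf|^pdx$; in particular $\Lw22\subset\mathcal M$. By H\"older's inequality,
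\begin{equation}\label{embed}\Lw p\gamma\subset\Lw2\delta\quad\text{for }p\ge2\text{ and }\delta>3+\tfrac2p(\gamma-3).\end{equation}

We shall use the following classical facts.
\begin{itemize}
\item $e^{t\Delta}$ is bounded on every $\Lw p\gamma$, uniformly for $t\le T$. For $1<p<+\infty$ and $0\le\gamma<3$, $\Phi_\gamma$ is a Muckenhoupt weight and $\bP$ is bounded on $\Lw p\gamma$.
\item For $k\ge1$, the kernel $O^k_\sigma$ of $\nabla^ke^{\sigma\Delta}\bP$ has mean zero and satisfies (see \cite{Lem24})
\begin{equation}\label{oseen}|O^k_\sigma(y)|\le C_k(\sqrt\sigma+|y|)^{-3-k}.\end{equation}
\item Every divergence-free $\vu_0\in L^2$ has a \emph{Leray solution} \cite{Ler34,CKN82,Lem24}. By this we mean a global local energy solution in $L^\infty L^2\cap L^2\dot H^1$, with pressure $\sum\mathcal R_i\mathcal R_j(u_iu_j)$ (the $\mathcal R_i$ are the Riesz transforms), which satisfies the energy inequality starting from $t_0=0$ and from almost every $t_0>0$.
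\item Let $\vu$ be a Leray solution, let $\vA\in\mathcal C^1([0,T],H^3)$ be divergence free, and set $\vF=\partial_t\vA-\Delta\vA+\bP(\vA\cdot\nabla\vA)$ and $\vz=\vu-\vA$. For the same times $t_0$ and for $t_0<t\le T$, the weak-strong inequality holds:
\begin{equation}\label{relative}\begin{split}
\|\vz(t)\|_2^2+2\int_{t_0}^t\|\nabla\vz\|_2^2\,ds\le&\ \|\vz(t_0)\|_2^2\\&+2\int_{t_0}^t\big(\|\nabla\vA\|_\infty\|\vz\|_2^2+\|\vF\|_2\|\vz\|_2\big)ds.
\end{split}\end{equation}
\end{itemize}

On $\Lw14$, the operator $\bP\Div$ commutes with $e^{t\Delta}$ and vanishes on tensors of the form $\pi\,\Id$. Moreover $\bP\Div\bF=\Div\bF$ when $\Div\Div\bF=0$. Indeed $\phi-\bP\phi=\nabla\zeta$ with $\nabla^k\zeta=O(\Phi_{2+k})$, and we may let $R\to+\infty$ in $\int\bF:\nabla^2(\chi_R\zeta)\,dx=0$. This applies to the symmetric tensors
\[\bD\vz=\nabla\vz+(\nabla\vz)^T-2(\Div\vz)\,\Id,\quad\text{for which}\quad\Div\bD\vz=\Delta\vz-\nabla\Div\vz.\]

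\begin{lemma}\label{le:pressure}
Let $1<s<+\infty$, $\bF\in L^s$ and $q=\sum\mathcal R_i\mathcal R_jF_{ij}$. On $B_{2R}$ we have $q=c+q_1+q_2$, where $c$ is a constant and
\[\|q_1\|_s\le C\|\bF\|_{L^s(B_{4R})},\qquad|q_2|\le CR\int_{|y|>4R}\frac{|\bF(y)|}{|y|^4}\,dy.\]
\end{lemma}
\begin{proof}
Let $q_1=\sum\mathcal R_i\mathcal R_j(1_{B_{4R}}F_{ij})$ and $c=(q-q_1)(0)$. The first bound is the Calder\'on--Zygmund inequality. The second holds because the gradient of the kernel of $\mathcal R_i\mathcal R_j$ is $O(|y|^{-4})$.
\end{proof}
The constant $c$ plays no role in energy estimates, since $\int\vv\cdot\nabla\chi_R\,dx=0$ when $\Div\vv=0$.

\begin{lemma}\label{le:compact}
Let $\vu_n$ be Leray solutions such that, for all $0<\tau<T<+\infty$ and all $R$,
\begin{equation}\label{tight}
\lim_{\rho\to+\infty}\limsup_{n}\sup_{\tau<t<T}E_\rho(\vu_n(t))=0,\qquad\limsup_n\int_\tau^T\!\!\int_{B_R}|\nabla\vu_n|^2<+\infty.
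\end{equation}
Then a subsequence converges in every space $L^2((\tau,T),\Lw24)$ to a field $\vu\in L^\infty((\tau,T),\Lw24)$, which solves the first two equations of (\ref{NS}) and has the properties required for suitability for $t>0$.

If (\ref{tight}) holds with $\tau=0$ and $\vu_n(0)\to\vu_0$ in $L^2_{\rm loc}$, then the conclusion holds with $\tau=0$, and $\vu$ is a local energy solution with initial value $\vu_0$.
\end{lemma}
\begin{proof}
The sequence is bounded in $L^\infty((\tau,T),\Lw24)$ and, by interpolation, in $L^{10/3}((\tau,T)\times B_R)$. Normalize the pressures $P_n$ to have mean zero on $B_1$. By Lemma \ref{le:pressure} they are bounded in $L^{5/3}((\tau,T)\times B_R)$, so that $\partial_t\vu_n$ is bounded in $L^{5/3}((\tau,T),W^{-1,5/3}(B_R))$. The Aubin--Lions lemma and a diagonal extraction give a subsequence such that, on every $(\tau,T)\times B_R$, $\vu_n$ converges strongly in $L^3$, $\nabla\vu_n$ weakly in $L^2$ and $P_n$ weakly in $L^{5/3}$. The first condition in (\ref{tight}) controls the tails, so $\vu_n$ converges in $L^2((\tau,T),\Lw24)$. We can thus pass to the limit in the equation, written with $\bP$ or with the pressure, and in (\ref{LEI}).

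If $\tau=0$ is allowed, we also pass to the limit in (\ref{weak}), and in (\ref{LEI}) integrated against $\chi_R$ from time $0$. Hence $\vu(t)\to\vu_0$ weakly in $L^2_{\rm loc}$ and $\limsup_{t\to0}\int\chi_R|\vu(t)|^2\le\int\chi_R|\vu_0|^2$, which gives strong convergence.
\end{proof}

\section{Calder\'on's splitting with an unbounded background}
In this section we prove Theorem \ref{theo:energy}. As in \cite{Cal90,Lem25}, the solution is the sum of a regular background $\vb$ and of a perturbation $\vv$ controlled by its energy. Here only the increments of $\vb$ are small, and $\vb$ itself may be large.

\subsection{Truncation of the data.}
Let $\varphi_n$ be a nonnegative mollifier supported in $B_{1/n}$. For $\vf\in L^2_{\rm loc}$, define
\[J_n\vf=\varphi_n*\big(\chi_n\vf+\nabla\chi_n\wedge(\tilde\vf\wedge x)\big)\in\mathcal D(\R^3),\qquad\tilde\vf(x)=\int_0^1s\,\vf(sx)\,ds.\]

\begin{lemma}\label{le:trunc}
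We have $J_n\vf\to\vf$ in $L^2_{\rm loc}$, and $\Div J_n\vf=0$ if $\Div\vf=0$. For $p\ge2$,
\begin{gather*}\|J_n\vf\|_{L^p(B_R)}\le C\|\vf\|_{L^p(B_{2R})},\qquad N_\rho(\bP J_n\vf)\le CN_\rho(\vf),\\
\limsup_n\,[J_n\vf]_\theta\le C[\vf]_\theta,\qquad\limsup_n\|\nabla J_n\vf\|_\infty\le C\|\nabla\vf\|_\infty.\end{gather*}
\end{lemma}
\begin{proof}
Before mollification, the field equals $\vf$ on $B_n$. If $\Div\vf=0$, then $\nabla\wedge(\tilde\vf\wedge x)=2\tilde\vf+x\cdot\nabla\tilde\vf=\vf$, so the field is the curl of $\chi_n\,\tilde\vf\wedge x$.

In general it is a sum of two terms $M(x/n)\vg(x)$, where $M\in\mathcal D(B_2)$ is a fixed matrix-valued function and $\vg$ is $\vf$ or $\tilde\vf$. The first estimate follows from $\|\tilde\vf\|_{L^p(B_R)}\le\|\vf\|_{L^p(B_R)}\int_0^1s^{1-3/p}ds$. The second follows from the first since, for $\vh\in\mathcal D$ and $R\ge\rho$,
\[\|\bP\vh\|_{L^2(B_R)}\le\|\vh\|_{L^2(B_{2R})}+CR^{3/2}\int_{|y|>2R}\frac{|\vh|}{|y|^3}\,dy\le CR\,N_\rho(\vh)^{1/2}.\]
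Next, $[\tilde\vf]_\theta\le[\vf]_\theta$. To estimate an increment of $M(\cdot/n)\vg$ we may assume $|y|\le2n$, and then
\begin{equation*}\begin{split}|M(\tfrac xn)\vg(x)-M(\tfrac yn)\vg(y)|\le&\ C[\vg]_\theta(1+|x-y|)^\theta\\&+C\frac{|x-y|^\theta}{n^\theta}\big(|\vg(0)|+(3n)^\theta[\vg]_\theta\big).\end{split}\end{equation*}
This gives the third estimate. Likewise, the gradient of $M(\cdot/n)\vg$ is bounded by $C(\|\nabla\vg\|_\infty+|\vg(0)|/n)$.
\end{proof}

\subsection{Estimates for the background.}
\begin{proposition}\label{prop:back}
Let $0<\theta<1$ and $T\ge1$. There are $\eta_T>0$ and $C_T$, depending only on $\theta$ and $T$, with the following property. If $\vh\in\mathcal D$ and $[\vh]_\theta\le\eta_T$, the classical solution $\vb$ with initial value $\bP\vh$ exists on $[0,T]$, and:
\begin{itemize}
\item[(i)] $\|\nabla\vb(t)\|_\infty\le\min\big(t^{-1/2},\,1+\|\nabla\bP\vh\|_\infty\big)$;
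\item[(ii)] if $E_\rho(\bP\vh)\le\eta_T$, then $\sup_{t\le T}E_\rho(\vb)+\int_0^TE_\rho(\nabla\vb)\,dt\le C_TE_\rho(\bP\vh)\le1$;
\item[(iii)] $\|\vb(t)\|_{\Lw p\gamma}\le C_{T,p,\gamma}\|\vh\|_{\Lw p\gamma}$ for $2\le p<+\infty$ and $0<\gamma\le2$.
\end{itemize}
\end{proposition}
\begin{proof}
The solution is smooth with values in every $H^m$ on a maximal interval $[0,T^*)$, and $\int_0^{T^*}\|\nabla\vb\|_\infty dt=+\infty$ if $T^*$ is finite. Let
\[\Lambda(t)=\sup_{s\le t}\,s^{\theta/2}\|\vb(s)\|_{\dot C^\theta},\qquad\|\vg\|_{\dot C^\theta}=\sup_{x\ne y}\frac{|\vg(x)-\vg(y)|}{|x-y|^\theta}.\]
Fix $t\le T$ with $t<T^*$, and $x\in\R^3$. Let $X'(s)=\vb(s,X(s))$ with $X(t)=x$, and set
\[\vb^X(s,y)=\vb(s,X(s)+y),\qquad\vd(s,y)=\vb^X(s,y)-\vb^X(s,0).\]
Then $\partial_s\vb^X=\Delta\vb^X-\bP\Div(\vd\otimes\vd)$ and $|\vd(s,y)|\le\Lambda(t)s^{-\theta/2}|y|^\theta$. We apply $\nabla e^{\sigma\Delta}$ to Duhamel's formula for $\vb^X$ and evaluate at $y=0$. By (\ref{oseen}),
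\[\int_0^t\!\!\int|O^2_{t-s+\sigma}(y)|\frac{|y|^{2\theta}}{s^\theta}\,dy\,ds\le C\int_0^t\frac{ds}{s^\theta(t-s+\sigma)^{1-\theta}}\le C\min\big(1,\tfrac t\sigma\big)^{1-\theta}.\]
Since $x$ is arbitrary, we get
\begin{equation}\label{frame}
\|\nabla e^{\sigma\Delta}\vb(t)\|_\infty\le\|\nabla e^{(t+\sigma)\Delta}\bP\vh\|_\infty+C\Lambda(t)^2\min\big(1,\tfrac t\sigma\big)^{1-\theta}.
\end{equation}
As $O^1_s$ has mean zero, $\|\nabla e^{s\Delta}\bP\vh\|_\infty\le C[\vh]_\theta(s^{-1/2}+s^{(\theta-1)/2})$. We now use the standard inequality $\|\vg\|_{\dot C^\theta}\le C\sup_{\sigma>0}\sigma^{(1-\theta)/2}\|\nabla e^{\sigma\Delta}\vg\|_\infty$ and find
\[\|\vb(t)\|_{\dot C^\theta}\le C[\vh]_\theta(t^{-\theta/2}+1)+C\Lambda(t)^2t^{(1-\theta)/2}.\]
Thus $\Lambda\le C\sqrt T([\vh]_\theta+\Lambda^2)$. Since $\Lambda$ is continuous and $\Lambda(0)=0$, we have $\Lambda\le2C\sqrt T\,\eta_T$ if $\eta_T$ is small. Letting $\sigma\to0$ in (\ref{frame}) and decreasing $\eta_T$, we obtain (i), and therefore $T^*>T$.

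For (ii), let $E(t)=\sum_{R\ge\rho}R^{-4}\int\chi_R|\vb|^2dx$, so that $E_\rho(\vb)\le E\le16E_\rho(\vb)$. Comparing $\vb$ with its mean on $B_{4R}$, we have, for $R\ge\rho$,
\begin{equation}\label{linear}
\|\vb\|_{L^\infty(B_{4R})}\le CR\big(\|\nabla\vb\|_\infty+E_\rho(\vb)^{1/2}\big).
\end{equation}
We integrate the local energy equality against $\chi_R$ and use Lemma \ref{le:pressure} with $s=2$. Here $|q_2|\le CRE$ and $\int_{B_{2R}}|\vb|\le CR^{7/2}E^{1/2}$, so that
\[\frac d{dt}\int\chi_R|\vb|^2+2\int\chi_R|\nabla\vb|^2\le C(1+t^{-1/2}+E^{1/2})\int_{B_{4R}}|\vb|^2+CR^{7/2}E^{3/2}.\]
Summing with the weights $R^{-4}$ gives $E'+2E_\rho(\nabla\vb)\le C(1+t^{-1/2}+E^{1/2})E$. This proves (ii) for $\eta_T$ small.

Finally, $\|\bP(\vb\cdot\nabla\vb)\|_{\Lw p\gamma}\le Ct^{-1/2}\|\vb\|_{\Lw p\gamma}$, and (iii) follows from Duhamel's formula and Gr\"onwall's lemma.
\end{proof}

\subsection{Estimates for the perturbation.}
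The next estimate extends the one of \cite{BKT22}, which is the case $\vb=0$.

\begin{proposition}\label{prop:pert}
Let $\vb$ be as in Proposition \ref{prop:back}, with $E_\rho(\bP\vh)\le\eta_T$. Let $\vu=\vb+\vv$ be a Leray solution with initial value $\bP\vh+\vv_0$, and set
\[\alpha_R(t)=\sup_{s\le t}\int_{B_R}|\vv(s)|^2dx+\int_0^t\!\!\int_{B_R}|\nabla\vv|^2dx\,ds.\]
There are $\epsilon_T>0$ and $C'_T$, depending only on $T$, such that $N_\rho(\vv_0)\le\epsilon_T$ implies, for $0<\gamma\le2$,
\[\sup_{R\ge\rho}\frac{\alpha_R(T)}{R^2}\le C'_TN_\rho(\vv_0),\qquad\sum_{R\ge\rho}\frac{\alpha_R(T)}{R^\gamma}\le C'_T\sum_{R\ge\rho}\frac1{R^\gamma}\int_{B_R}|\vv_0|^2dx.\]
\end{proposition}
\begin{proof}
Since $\vb$ is a smooth solution, (\ref{LEI}) gives
\[\partial_t|\vv|^2+2|\nabla\vv|^2\le\Delta|\vv|^2-\Div\big(|\vv|^2(\vv+\vb)+2q\vv\big)-2(\vv\cdot\nabla\vb)\cdot\vv,\]
where $q=\sum\mathcal R_i\mathcal R_j(v_iv_j+2v_ib_j)$. Let $N(t)=\sup_{R\ge\rho}R^{-2}\alpha_R(t)$, which is finite because $\vv$ has finite energy. Let $k(t)=1+t^{-1/2}$. We integrate against $\chi_R$, with $R\ge\rho$, and split $q$ by Lemma \ref{le:pressure}. There are three kinds of terms on the right-hand side.

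$\bullet$ The local terms that are quadratic in $\vv$, including the part of $q_1$ that comes from $v_ib_j$, are bounded by $Ck\,\alpha_{4R}$. This follows from (\ref{linear}) and Proposition \ref{prop:back}.

$\bullet$ The cubic term and the part of $q_1$ that comes from $v_iv_j$ are bounded, by the Gagliardo--Nirenberg and Young inequalities, by
\begin{equation*}\begin{split}\frac CR\|\vv\|^3_{L^3(B_{4R})}\le&\ \frac CR\alpha_{4R}^{3/4}\|\nabla\vv\|_{L^2(B_{4R})}^{3/2}+\frac C{R^{5/2}}\alpha_{4R}^{3/2}\\ \le&\ \frac1{64}\|\nabla\vv\|^2_{L^2(B_{4R})}+C(N^2+N^{1/2})\alpha_{4R}.\end{split}\end{equation*}

$\bullet$ For $R'\ge\rho$, we have $\|\vv\|_{L^2(B_{R'})}+\|\vb\|_{L^2(B_{R'})}\le(N^{1/2}+1)R'^2$. The term containing $q_2$ is thus bounded by
\[C(1+N^{1/2})R^{3/2}\alpha_{2R}^{1/2}\sum_{j\ge3}\frac{\alpha_{2^jR}^{1/2}}{(2^jR)^2}\le C(1+N^{1/2})\sum_{j\ge3}\big(2^{-j}\alpha_{2R}+8^{-j}\alpha_{2^jR}\big).\]

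Integrating in time, we obtain
\begin{equation}\label{dyadic}
\alpha_R(t)\le2\int_{B_{2R}}|\vv_0|^2dx+\frac{\alpha_{4R}(t)}{32}+C\int_0^t(k+N^2)\sum_{j\ge1}8^{-j}\alpha_{2^jR}\,ds.
\end{equation}
Dividing by $R^2$ and taking the supremum gives
\[N(t)\le16N_\rho(\vv_0)+C\int_0^t(k+N^2)N\,ds.\]
If $\epsilon_T$ is small, it follows that $N(T)\le C'_TN_\rho(\vv_0)\le1$. Inequality (\ref{dyadic}) is then linear. We multiply it by $R^{-\gamma}$ and sum over $R\ge\rho$. The sums are finite, the second term on the right is absorbed because $4^\gamma\le16$, and Gr\"onwall's lemma gives the last estimate.
\end{proof}

\subsection{Global local energy solutions.}
\begin{proof}[Proof of Theorem \ref{theo:energy}]
Let $\vu_n$ be a Leray solution with initial value $J_n\vu_0$. Fix $T\ge1$. By (\ref{H}) and Lemma \ref{le:trunc}, we can write $\vu_0=\vf+\vg$ with $\vf\in\mathcal M$ and $[J_n\vg]_\theta\le\eta_T$ for large $n$. Let $\vb_n$ be the solution given by Proposition \ref{prop:back} for $\vh=J_n\vg$, and let $\vv_n=\vu_n-\vb_n$. Then $\vv_n(0)=\bP J_n\vf$ and $\vb_n(0)=J_n\vu_0-\vv_n(0)$, so that
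\[N_\rho(\vv_n(0))\le CN_\rho(\vf),\qquad E_\rho(\vb_n(0))\le CE_\rho(\vu_0)+CN_\rho(\vf).\]
Both bounds tend to $0$ as $\rho\to+\infty$. Propositions \ref{prop:back} and \ref{prop:pert} then give (\ref{tight}) with $\tau=0$. The sequence $\vu_n$ does not depend on $T$, so Lemma \ref{le:compact} provides a global local energy solution.

Now let $\vu_0\in\Lw p\gamma$ with $\gamma\le2$; then $\vu_0\in\Lw24$ by (\ref{embed}). For $\eta>0$, take $\vf=1_{|\vu_0|>\eta}\,\vu_0$. Since $|\vf|^2\le\eta^{2-p}|\vu_0|^p$, we have $\vf\in\Lw2\gamma\subset\mathcal M$, while $\vg\in\Lw p\gamma$ and $[\vg]_\theta\le2\eta$. Thus (\ref{H}) holds. With this splitting, $\vv_n$ is bounded in $L^\infty((0,T),\Lw2\gamma)$ by Proposition \ref{prop:pert}, and $\vb_n$ is bounded in $L^\infty((0,T),\Lw p\gamma)$ by Proposition \ref{prop:back}. Taking weak-* limits gives (\ref{class}).
\end{proof}

\section{Vortex rings and the failure of a priori estimates}
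A vortex ring of unit size and speed $n$ should travel a distance of order $n$ before viscosity destroys it. We only need a rough form of this statement, which we derive from an axial moment of the vorticity. Such moments are used for the Euler equations in \cite{CJ21,GJZ26}, and thin viscous rings are described precisely in \cite{GS24}.

\begin{proof}[Proof of Theorem \ref{theo:ring}]
Write $r=(x_1^2+x_2^2)^{1/2}$ and $z=x_3$. Fix a radial, nonnegative, nonzero $\xi_0\in\mathcal D$, and let $\vV_0$ be the velocity whose vorticity is $\xi_0\,(-x_2,x_1,0)$. This vorticity has mean zero, so $\vV_0=O(\Phi_3)$. Let $\vV$ be the solution with initial value $\vV_0$ and viscosity $\frac1n$. It is axisymmetric without swirl. By the classical theory of such flows (see \cite{GS15}), it is global and smooth, and its vorticity is $\omega=\xi\,(-x_2,x_1,0)$ with
\[\partial_t\xi+\vV\cdot\nabla\xi=\tfrac1n\big(\Delta\xi+\tfrac2r\partial_r\xi\big).\]
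Moreover $\xi\ge0$, the norms $\|\xi\|_1$ and $\|\xi\|_\infty$ do not increase, and $\int r^2\xi\,dx$ is conserved. In what follows, constants do not depend on $n$. The above facts give $\|\omega\|_1+\|\omega\|_2+\|\vV\|_{H^1}\le C$. As $\frac d{dt}\|\vV\|_2^2=-\frac2n\|\omega\|_2^2$, we have $\|\vV(t)\|_2\ge c>0$ for $n$ large and $t\le T_n=n/\log n$.

\emph{The mean axial speed is bounded below.} Let $\vA=(-\Delta)^{-1}\omega$. It is bounded in $W^{1,6}$, hence in $C^{1/2}$, and $|\partial_z\vA|=|V_r|$. For $K>0$,
\[\|\vV\|_2^2=\int\vA\cdot\omega\,dx\le\|\omega\|_1\sup_{r\le K}|\vA|+\frac{\|\vA\|_\infty}K\int r^2\xi\,dx.\]
If $K$ is a large constant, it follows that $|\vA|\ge c$ on some ball of radius $c$ contained in $\{r\le2K\}$. Hence
\[c\le\int_{r\le2K}\sup_z|\vA|^4\,dx_1dx_2\le4\|\vA\|_6^3\|V_r\|_{L^2(r\le2K)}\le C\|V_r/r\|_2.\]
We have $r\xi=\partial_zV_r-\partial_rV_z$ and $\partial_zV_z=-\partial_rV_r-V_r/r$. Integration by parts therefore gives, for $t\le T_n$,
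\begin{equation}\label{speed}
\int V_z\,\xi\,dx=\int\frac{V_r^2}{r^2}\,dx+\pi\int_{r=0}V_z^2\,dz\ge c_1>0.
\end{equation}

\emph{Energy is carried far away.} For $L\ge1$, take a smooth function $g(z)$ with $|g|\le2L$, $0\le g'\le1$, $|g''|\le C$ and $g'=1$ on $[-L,L]$. Then
\[\frac d{dt}\int g\xi\,dx=\int g'V_z\xi\,dx+\frac1n\int g''\xi\,dx-\frac{4\pi}n\int_{r=0}g\xi\,dz.\]
The same identity with $1$ in place of $g$ shows that $\frac{4\pi}n\int_0^{T_n}\!\int_{r=0}\xi\,dz\,dt\le\|\xi_0\|_1$. Consequently $\int_0^{T_n}\!\int g'V_z\xi\,dx\,dt\le C_1L$. Choose $L=c_1T_n/(2C_1)$. By (\ref{speed}), there is a time $s_n\le T_n$ at which
\[\frac{c_1}2\le\int_{|z|\ge L}|\vV|\,\xi\,dx\le C\|\vV\|_{L^3(|z|\ge L)}.\]
On a unit cube $Q$ we have $\|\vV\|^3_{L^3(Q)}\le C\|\vV\|_{L^2(Q)}\|\vV\|^2_{H^1(Q)}$. Summing over a tiling of $\{|z|\ge L\}$, we find a unit cube $Q$, with center $x_n$, such that $|x_n|\ge cn/\log n$ and $\|\vV(s_n)\|_{L^2(Q)}\ge c$.

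The field $\vu_n(t,x)=n\vV(nt,x+x_n)$ is a solution with viscosity $1$. At time $t_n=s_n/n\le1/\log n$ it satisfies $\|\vu_n(t_n)\|_{L^2(B_1)}\ge cn$. On the other hand,
\[\|\vu_n(0)\|^p_{\Lw p\gamma}\le Cn^p\big(|x_n|^{-\gamma}+|x_n|^{3-3p}\big),\]
which tends to $0$ since $\gamma>p$ and $3p-3>p$.
\end{proof}

\section{A splitting with a stress tensor}
We now show that, modulo the range of $\bP\Div$, all the data of Theorem \ref{theo:main} satisfy (\ref{H}).

\begin{proposition}\label{prop:split}
Let $\delta<4$ and let $\vu_0\in\Lw2\delta$ be divergence free. There is $\theta\in(0,1)$ such that, for every $\eta>0$, we can write $\vu_0=\vU+\bP\Div\bS$, where
\begin{itemize}
\item $\bS\in\Lw14$ is symmetric;
\item $\vU\in\Lw24$ is smooth and divergence free, and $\|\nabla\vU\|_\infty+[\vU]_\theta\le\eta$;
\item for every $\eta'>0$ there is a divergence-free $\vf\in L^2$ with $[\vU-\vf]_\theta\le\eta'$.
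\end{itemize}
\end{proposition}
\begin{proof}
We may assume that $\delta=4-4\kappa$ with $0<\kappa<\frac14$, and we take $\theta=1-\kappa$. The weight $w_s(x)=(1+\sqrt s+|x|)^{-\delta}$ satisfies $w_s(x)\le w_s(y)(1+|x-y|/\sqrt s)^\delta$. By Young's inequality,
\begin{equation}\label{heat}
\|w_s^{1/2}\nabla e^{s\Delta}\vu_0\|_2\le Cs^{-1/2},\qquad\|w_s^{1/2}\nabla e^{s\Delta}\vu_0\|_\infty\le Cs^{-5/4}.
\end{equation}
Let $\bF_s=\bD e^{s\Delta}\vu_0$. If $s\ge1$ and $|x|\le s^{3/5}$, then $|\bF_s(x)|\le Cs^{-\frac1{20}-\frac{6\kappa}5}$. We choose $s_0\ge1$ so large that this is at most $s^{-\kappa}$ for $s\ge s_0$, and we split $\bF_s=\bF'_s+\bF''_s$, where
\[\bF'_s=\bF_s\ \text{ if }s\ge s_0,\ |\bF_s|\le s^{-\kappa}\text{ and }|x|\le s^2,\qquad\bF'_s=0\ \text{ otherwise.}\]

For $s\ge s_0$, $\bF''_s$ is supported in $\{|x|\ge s^{3/5}\}$, where $\Phi_4\le Cs^{-2\kappa}w_s$. Hence $\|\bF''_s\|_{\Lw24}\le Cs^{-\frac12-\kappa}$. Treating separately the sets $\{|\bF_s|>s^{-\kappa}\}$ and $\{|x|>s^2\}$, we get
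\[\|\bF''_s\|_{\Lw14}\le s^\kappa\|\bF''_s\|^2_{\Lw24}+Cs^{-1}\|\bF''_s\|_{\Lw24}\le Cs^{-1-\kappa}.\]
On the same support, $e^{s\Delta}\Phi_4\le C\Phi_4+Ce^{-|x|^2/(16s)}\le C\Phi_4$, since $|x|^2/s\ge|x|^{1/3}$. Thus $\|e^{s\Delta}\bF''_s\|_{\Lw14}\le Cs^{-1-\kappa}$. For $s<s_0$, this norm is $O(s^{-1/2})$ by (\ref{heat}). We may therefore define
\[\bS=-2\int_0^{+\infty}e^{s\Delta}\bF''_s\,ds\in\Lw14,\qquad\vU=\vu_0-\bP\Div\bS.\]
Let $\vV_s=-2\bP\Div e^{s\Delta}\bF'_s$. Since $\frac d{ds}e^{2s\Delta}\vu_0=2\bP\Div e^{s\Delta}\bF_s$, we have for $L\ge s_0$
\begin{equation}\label{U}
\vU=e^{2L\Delta}\vu_0+\int_{s_0}^L\vV_s\,ds+2\int_L^{+\infty}\bP\Div e^{s\Delta}\bF''_s\,ds.
\end{equation}
In the last term we use (\ref{oseen}). If $|y|\le2(1+|x|)$, then $\Phi_2(x)\le C\Phi_2(y)$. Otherwise $|O^1_s(x-y)|\le C\Phi_4(y)$. It follows that
\[\|\bP\Div e^{s\Delta}\bF''_s\|_{\Lw24}\le Cs^{-1/2}\|\bF''_s\|_{\Lw24}+C\|\bF''_s\|_{\Lw14}\le Cs^{-1-\kappa}.\]
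Taking $L=s_0$ in (\ref{U}) shows that $\vU\in\Lw24$. By (\ref{heat}), $\nabla e^{2L\Delta}\vu_0\to0$ locally uniformly as $L\to+\infty$, so that $\nabla\vU=\int_{s_0}^{+\infty}\nabla\vV_s\,ds$.

As $|\bF'_s|\le s^{-\kappa}$, we have $\|\nabla^k\vV_s\|_\infty\le C_ks^{-\kappa-\frac{k+1}2}$ for $k\ge0$, and by interpolation $[\vV_s]_\theta\le Cs^{-1-\kappa/2}$. These constants do not depend on $s_0$. Hence $\vU$ is smooth and $\|\nabla\vU\|_\infty+[\vU]_\theta\le Cs_0^{-\kappa/2}$, which is at most $\eta$ for $s_0$ large. Finally, $\vf=\int_{s_0}^L\vV_s\,ds$ is divergence free and belongs to $L^2$, because $\bF'_s$ is bounded and supported in $\{|x|\le L^2\}$ for $s\le L$. It satisfies $[\vU-\vf]_\theta\le CL^{-\kappa/2}$.
\end{proof}

\section{Absorbing the stress}
We shall treat the stress one direction at a time. There are finitely many unit vectors $\vk_j$, and Lipschitz functions $\mu_j\ge0$ and $\pi$ vanishing at $0$, such that every symmetric matrix satisfies
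\begin{equation}\label{algebra}\bS=\sum_j\mu_j(\bS)\,\vk_j\otimes\vk_j+\pi(\bS)\,\Id.\end{equation}
To see this, expand $\bS$ in a basis of matrices $\vk\otimes\vk$. Then rewrite the negative parts of the coefficients by means of $-\vk\otimes\vk=\vk'\otimes\vk'+\vk''\otimes\vk''-\Id$, where $(\vk,\vk',\vk'')$ is orthonormal.

For a given direction $\vk$, we choose coordinates in which $\vk=\ve_3$ and we write $\Delta'=\partial_1^2+\partial_2^2$. The oscillations will be the divergence-free fields
\begin{equation}\label{potential}
\Div\bD(\zeta\ve_3)=(-\partial_1\partial_3\zeta,\,-\partial_2\partial_3\zeta,\,\Delta'\zeta).
\end{equation}

\subsection{Oscillations with bounded energy.}
Let $\Psi$ be the set of Lipschitz functions $\psi$ on $\R^3$ with $0\le\psi\le1$ and $|\nabla\psi|\le1$. The next lemma is a compactly supported form of the intermittent jets of \cite{BCV22}.

\begin{lemma}\label{le:jet}
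Let $a\in\mathcal D(\R\times\R^3)$ and $|\vk|=1$. For every integer $n\ge1$, there are a smooth divergence-free field $\vw$ and a smooth symmetric tensor $\bE$, both supported in the support of $a$, such that
\[\partial_t\vw-\Delta\vw+\bP\Div(\vw\otimes\vw-a^2\vk\otimes\vk-\bE)=0\]
and, for all $t$ and all $\psi\in\Psi$,
\[\|\vw(t)\|_1+\|\bE(t)\|_1+\Big|\int\psi\,(|\vw(t)|^2-a(t)^2)\,dx\Big|\le\frac{C_a}n.\]
\end{lemma}
\begin{proof}
Fix $K_0\in\mathcal D((-\frac12,\frac12)^3)$ with $\|\Delta'K_0\|_2=1$. Let $K$ be the $\frac1n\mathbb Z^3$-periodization of $n^{-8}K_0(n^9x_1,n^9x_2,n^5x_3)$, and let $h=\Delta'K$. For the norms on the unit torus, we have $\|h\|_2=1$ and
\[\|\partial^\beta K\|_q\le C_\beta\,n^{-8+9(\beta_1+\beta_2)+5\beta_3-20/q}.\]
Let $G$ be the periodic solution of $\Delta G=h^2-1$ with mean zero. It has period $\frac1n$ and the Green function of the torus belongs to $W^{1,1}$, so $\|G\|_{W^{1,1}}\le C/n$. Elliptic regularity gives $\|G\|_{H^2}\le C\|h^2\|_2\le Cn^{10}$ and $\|G\|_{W^{3,1}}\le C\|h^2\|_{W^{1,10/9}}\le Cn^{11}$. With $c=n^{12}$, we thus have
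\begin{gather}
\|K\|_{H^1}+\|\partial_3K\|_{H^1}+c^{-1}\|G\|_{H^2}\le C/n,\label{jet2}\\
\|K\|_{W^{3,1}}+c\|\partial_3K\|_{W^{1,1}}+\|G\|_{W^{1,1}}+c^{-1}\|G\|_{W^{3,1}}\le C/n.\label{jet1}
\end{gather}
From now on $K$, $h$ and $G$ are evaluated at $x-ct\,\ve_3$. Set
\[\zeta=aK+c^{-1}a^2G,\qquad\vw=\Div\bD(\zeta\ve_3).\]
By (\ref{potential}), (\ref{jet2}) and (\ref{jet1}), $\|\vw-ah\ve_3\|_2+\|\vw\|_{W^{1,1}}\le C_a/n$. Since $h^2=1+\Delta G$, the tensor
\[\bE_0=\vw\otimes\vw-\big(a^2+\Delta(a^2G)\big)\ve_3\otimes\ve_3\]
satisfies $\|\bE_0\|_1\le C_a/n$. Taking its trace and using $|\int\psi\Delta(a^2G)|\le\|\nabla(a^2G)\|_1$, we get the estimate on $\int\psi(|\vw|^2-a^2)$.

Next, $\partial_t\zeta=\zeta_1-\partial_3(a^2G)$, where
\[\zeta_1=K\partial_ta-ca\,\partial_3K+G\,(c^{-1}\partial_t+\partial_3)(a^2).\]
By (\ref{jet1}), $\|\nabla\zeta_1\|_1\le C_a/n$. As $\Div\bD\vz=\bP\Delta\vz$ for $\vz\in\mathcal D$, we have
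\[\partial_t\vw-\Delta\vw=\bP\Div\big(\bD(\zeta_1\ve_3)-\Delta(a^2G)\,\ve_3\otimes\ve_3-\bD\vw\big).\]
The lemma follows with $\bE=\bE_0+\bD(\zeta_1\ve_3)-\bD\vw$.
\end{proof}

Let $I=(0,\tau)$ with $0<\tau\le+\infty$. A \emph{subsolution} on $I$ is a pair $(\vu,\bS)$, continuous from $I$ to $L^2_{\rm loc}\times L^1_{\rm loc}$, such that $\Div\vu=0$, $\bS$ is symmetric, $|\vu|^2+|\bS|$ is bounded in $\Lw14$ on bounded subsets of $I$, and
\[\partial_t\vu-\Delta\vu+\bP\Div(\vu\otimes\vu+\bS)=0.\]

\begin{proposition}\label{prop:convex}
For every subsolution $(\vu,\bS)$ there is a field $\vw$ such that $(\vu+\vw,0)$ is a subsolution, $\|\vw(t)\|_1\to0$ at both ends of $I$, and
\[\int\psi|\vw(t)|^2dx\le C\int\psi|\bS(t)|\,dx+1\qquad\text{for }t\in I,\ \psi\in\Psi.\]
\end{proposition}
\begin{proof}
Let $\epsilon>0$. All estimates below are uniform in $t\in I$ and $\psi\in\Psi$. Take a locally finite partition of unity $(\sigma_i)$ in $\mathcal D(I\times\R^3)$. The functions $(\sigma_i\mu_j(\bS))^{1/2}$ have compact support and are continuous in time with values in $L^2$. We mollify each of them at a small enough scale and renumber. By (\ref{algebra}), this gives functions $a_\ell\in\mathcal D(I\times\R^3)$, $\ell\ge1$, with locally finite supports, and unit vectors $\vk_\ell$, such that
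\begin{gather*}\bS=\sum_\ell a_\ell^2\,\vk_\ell\otimes\vk_\ell+\pi(\bS)\,\Id+\tilde\bS,\\ \|\tilde\bS\|_1\le\epsilon,\qquad\sum_\ell\int\psi a_\ell^2\le C\int\psi|\bS|+\epsilon.\end{gather*}
We apply Lemma \ref{le:jet} to $(a_\ell,\vk_\ell)$ for $\ell=1,2,\dots$ in turn, and call the result $(\vw_\ell,\bE_\ell)$. We take $n$ so large that $C_{a_\ell}/n\le\epsilon2^{-\ell}$ and
\[\int|\vw_\ell|\,g_\ell\,dx\le\epsilon2^{-\ell},\qquad\text{where }g_\ell=|\vu|+\sum_{i<\ell}|\vw_i|.\]
This is possible because, as $n\to+\infty$, $\vw_\ell$ stays bounded in $L^2$ and tends to $0$ in $L^1$, while the functions $g_\ell(t)^2$ are uniformly integrable on the support of $a_\ell$.

Let $\vw'=\sum\vw_\ell$. Since $\frac14\Phi_4\in\Psi$, the series $\sum(a_\ell^2+|\vw_\ell|^2+|\bE_\ell|)$ is bounded in $\Lw14$ on bounded time intervals, and we may add the equations of the $\vw_\ell$. We find that $(\vu+\vw',\bS')$ is a subsolution, where
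\[\bS'=\tilde\bS-\sum_\ell\bE_\ell+\vu\otimes\vu+\sum_\ell\vw_\ell\otimes\vw_\ell-(\vu+\vw')\otimes(\vu+\vw').\]
By construction,
\[\|\bS'\|_1+\|\vw'\|_1\le C\epsilon,\qquad\int\psi|\vw'|^2\le C\int\psi|\bS|+C\epsilon.\]
Each $\vw_\ell$ vanishes near the ends of $I$, so $\|\vw'(t)\|_1\to0$ there.

We iterate this step with $\epsilon4^{-m}$ in place of $\epsilon$, $m=0,1,\dots$ For $m\ge1$, the choice $\psi=1$ shows that the $m$-th correction has norm at most $C2^{-m}\sqrt\epsilon$ in $L^\infty(I,L^2)$. These corrections are thus summable in $L^\infty(I,L^1\cap L^2)$, while the stresses tend to $0$ in $L^\infty(I,L^1)$. For $\epsilon$ small, the sum $\vw$ of all the corrections has the required properties.
\end{proof}

\subsection{Oscillations confined to an initial layer.}
We now use oscillations that viscosity damps in a very short time. Fix a continuous field $\vb$ on $[0,1]\times\R^3$ such that $|\vb|\le C(1+|x|)$ and $\vb(0)$ is smooth. A \emph{layer} is a smooth divergence-free field $\vW$ on $[0,1]\times\R^3$ which is $O(\Phi_4)$ together with each of its derivatives. Its residual and its cost are
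\begin{gather*}\mathcal F(\vW)=\partial_t\vW-\Delta\vW+\bP\big((\vb+\vW)\cdot\nabla\vW\big),\\
\Gamma(\vW)=\int_0^1\big(\|\mathcal F(\vW)(t)\|_2+\|\vW(t)\|_2\big)\exp\Big(\int_t^1\|\nabla\vW\|_\infty\,ds\Big)\,dt.\end{gather*}
The exponential is the amplification factor that arises from (\ref{relative}).

\begin{lemma}\label{le:layer}
Let $\vW$ be a layer, $a\in\mathcal D(\R^3)$, $|\vk|=1$ and $\epsilon>0$. There are a layer $\vw$ and a symmetric tensor $\bE$ with $\|\bE\|_1\le\epsilon$ such that
\begin{gather*}\vw(0)=\bP\Div(a^2\vk\otimes\vk+\bE),\\ \Gamma(\vW+\vw)\le\Gamma(\vW)+\epsilon,\qquad\|\vw\|_{L^2((0,1),\Lw24)}\le\|a\|_{\Lw24}+\epsilon.\end{gather*}
\end{lemma}
\begin{proof}
Let $G(s,y)$ be a smooth solution of $G_s=G_{yy}$ for $s\ge0$ and $y\in\R/\mathbb Z$, with mean zero, and let $h=G_y$. We choose $h(0)$ concentrated on a short interval, so that $\|h(0)\|_2^2=2$ and $\|h(0)\|_1$ is as small as we wish. The function $m(s)=\frac12\|h(s)\|_2^2$ satisfies $m(0)=1$ and $m'=-\|h_y\|_2^2$. Set
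\[\vY=\bP\Div(a^2\ve_3\otimes\ve_3)=\bP\big(\partial_3(a^2)\ve_3\big),\qquad\beta(t,x)=(\vb+\vW)(t,x)\cdot\ve_1,\]
\[Q(s,y,x)=\big(a\beta(0,x)+amY_1-2\partial_1a\big)h_{yy}+a\,\partial_3a\,(h_y^2-hh_{yy}).\]
The mean of $Q$ in $y$ is $\bar Q=-m'\partial_3(a^2)$. Let $K(s,y,x)$ be the solution, periodic with mean zero in $y$, of
\[\partial_y^2(K_s-K_{yy})=\bar Q-Q,\qquad K|_{s=0}=0.\]
It is smooth and vanishes when $x$ is outside the support of $a$. The functions $G$, $m$, $K$ and all their derivatives are $O(e^{-s})$. For $\lambda$ large, we put $s=\lambda^2t$ and $y=\lambda x_1$, and we define the layer
\[\vw=\Div\bD(\zeta\ve_3)+m(s)\vY,\qquad\zeta=\lambda^{-1}a(x)G(s,y)+\lambda^{-2}K(s,y,x).\]

Let $O(\lambda^j)$ stand for a term bounded by $C\lambda^je^{-\lambda^2t}\Phi_4(x)$, with $C$ independent of $\lambda$. From (\ref{potential}),
\begin{gather*}w_1=-\partial_3a\,h+mY_1+O(\lambda^{-1}),\qquad w_2=O(1),\qquad w_3=\lambda ah_y+O(1),\\
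\partial_1\vw=\lambda^2ah_{yy}\ve_3+O(\lambda),\qquad\partial_2\vw=O(\lambda),\qquad\partial_3\vw=\lambda\,\partial_3a\,h_y\ve_3+O(1).\end{gather*}
The formula for $\vw(0)$ holds with $\bE=\bD(\zeta(0)\ve_3)$, and
\[\limsup_{\lambda\to+\infty}\|\bE\|_1\le C\|a\|_1\|h(0)\|_1\]
with an absolute constant $C$. We fix $h(0)$ so that this is less than $\epsilon$. Averaging in $y$ and using $\int_0^{+\infty}\|h_y\|_2^2\,ds=1$, we also find that $\int_0^1\!\int|\vw|^2\Phi_4\to\int a^2\Phi_4$.

It remains to estimate the cost. We have
\[\partial_t\vw-\Delta\vw=\lambda^2\partial_y^2(K_s-K_{yy}-2\partial_1a\,h)\,\ve_3+\lambda^2m'\vY+O(\lambda)\]
and
\begin{equation*}\begin{split}(\vb+\vW+\vw)&\cdot\nabla\vw+\vw\cdot\nabla\vW\\=&\ \lambda^2\big((\beta+mY_1-\partial_3a\,h)\,ah_{yy}+a\,\partial_3a\,h_y^2\big)\ve_3+(1+|x|)O(\lambda).\end{split}\end{equation*}
The difference $\mathcal F(\vW+\vw)-\mathcal F(\vW)$ is the image under $\bP$ of the sum of these two expressions. By the choice of $K$, this sum is
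\[\lambda^2(\bar Q\ve_3+m'\vY)+\lambda^2\big(\beta(t,x)-\beta(0,x)\big)ah_{yy}\ve_3+(1+|x|)O(\lambda).\]
The first term is annihilated by $\bP$. Moreover $\beta(t,.)\to\beta(0,.)$ uniformly on the support of $a$ as $t\to0$. Therefore
\[\lim_{\lambda\to+\infty}\int_0^1\big(\|\mathcal F(\vW+\vw)-\mathcal F(\vW)\|_2+\|\vw\|_2\big)\,dt=0.\]
Finally, $\int_t^1\|\nabla\vw\|_\infty\le Ce^{-\lambda^2t}$, which is bounded and tends to $0$ for each $t>0$. Dominated convergence gives $\limsup_{\lambda\to+\infty}\Gamma(\vW+\vw)\le\Gamma(\vW)$.
\end{proof}

\begin{proposition}\label{prop:layers}
Let $\bS\in\Lw14$ be symmetric. There is a sequence of layers $\vW_\ell$, convergent in $L^2((0,1),\Lw24)$, such that $\Gamma(\vW_\ell)<1$ and $\vW_\ell(0)\to\bP\Div\bS$ in $\mathcal D'$.
\end{proposition}
\begin{proof}
We start from $\vW_0=0$ and $\bS_0=\bS$. Assume that $\Gamma(\vW_\ell)<1$ and that
\[\bP\Div\bS=\vW_\ell(0)+\bP\Div\bS_\ell,\]
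with $\bS_\ell\in\Lw14$ symmetric. Choose $a_j\in\mathcal D$ close to $\mu_j(\bS_\ell)^{1/2}$ in $\Lw24$. Apply Lemma \ref{le:layer} to the finitely many pairs $(a_j,\vk_j)$ in turn, each time adding the new layer to the previous ones, and call the results $(\vw_j,\bE_j)$. Set
\[\vW_{\ell+1}=\vW_\ell+\sum_j\vw_j,\qquad\bS_{\ell+1}=\sum_j\big((\mu_j(\bS_\ell)-a_j^2)\,\vk_j\otimes\vk_j-\bE_j\big).\]
By (\ref{algebra}), the above identity holds at rank $\ell+1$. If the errors are small enough, then $\Gamma(\vW_{\ell+1})<1$, $\|\bS_{\ell+1}\|_{\Lw14}\le4^{-\ell}$ and
\[\|\vW_{\ell+1}-\vW_\ell\|_{L^2((0,1),\Lw24)}\le C\|\bS_\ell\|_{\Lw14}^{1/2}+2^{-\ell}.\]
The last bound is summable in $\ell$.
\end{proof}

\section{Solutions in the optimal range.}
We can now prove Theorem \ref{theo:main}. If $\gamma<3+\frac p2$, then (\ref{embed}) gives $\Lw p\gamma\subset\Lw2\delta$ for some $\delta<4$. We also have $L^\infty\subset L^2_{\rm uloc}\subset\Lw2{7/2}$. For the existence statements, we may thus assume that $\vu_0\in\Lw2\delta$ with $\delta<4$, and write $\vu_0=\vU+\bP\Div\bS$ as in Proposition \ref{prop:split}.

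\begin{proof}[Proof of (A)]
On $(0,\tau)$, let
\[\vv=e^{t\Delta}\Big(\big(1-\tfrac t\tau\big)\vu_0+\tfrac t\tau\vU\Big).\]
Then $\partial_t\vv-\Delta\vv=-\frac1\tau\bP\Div e^{t\Delta}\bS$, so that $(\vv,\frac1\tau e^{t\Delta}\bS-\vv\otimes\vv)$ is a subsolution. Proposition \ref{prop:convex} gives a weak solution $\vu\in L^\infty((0,\tau),\Lw24)$, which tends in $L^1_{\rm loc}$ to $\vu_0$ as $t\to0$ and to $e^{\tau\Delta}\vU$ as $t\to\tau$.

The field $e^{\tau\Delta}\vU\in\Lw24$ satisfies (\ref{H}), since $e^{\tau\Delta}$ preserves $L^2$ and does not increase $[\,\cdot\,]_\theta$. We continue $\vu$ for $t>\tau$ by the solution of Theorem \ref{theo:energy}. Identity (\ref{weak}) then holds for all times.
\end{proof}

\begin{proof}[Proof of (B)]
\emph{The background.} We take $\eta$ so small in Proposition \ref{prop:split} that, for large $n$, Proposition \ref{prop:back} applies with $T=1$ and $\vh=J_n\vU=\bP\vh$. The corresponding solutions $\vb_n$ satisfy $\|\nabla\vb_n\|_\infty+\|\vb_n\|_{\Lw24}\le C$ on $[0,1]$, hence $|\vb_n|\le C(1+|x|)$. By (\ref{weak}), for each $\phi\in\mathcal D$ the functions $t\mapsto\int\vb_n\cdot\phi\,dx$ are uniformly Lipschitz. Thus $(\vb_n)$ is locally equicontinuous. Along a subsequence, it converges locally uniformly on $[0,1]\times\R^3$ to a field $\vb$ with $\vb(0)=\vU$. Let $\vW_\ell$ be the layers given by Proposition \ref{prop:layers} for this $\vb$ and for $\bS$.

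\emph{The approximating solutions.} The field $\vA=\vb_n+\vW_\ell$ satisfies
\[\partial_t\vA-\Delta\vA+\bP(\vA\cdot\nabla\vA)=\mathcal F(\vW_\ell)+\bP(\vW_\ell\cdot\nabla\vb_n)+\bP\big((\vb_n-\vb)\cdot\nabla\vW_\ell\big).\]
For fixed $\ell$, the last term tends to $0$ in $L^1((0,1),L^2)$, by dominated convergence. We choose $n_\ell\to+\infty$ such that its norm is at most $\exp(-\int_0^1\|\nabla\vW_\ell\|_\infty dt)$ for $n=n_\ell$. Let $\vu_\ell$ be a Leray solution with initial value $J_{n_\ell}\vU+\vW_\ell(0)$. Then $\vu_\ell(0)\to\vu_0$ in $\mathcal D'$. By (\ref{relative}) and Gr\"onwall's lemma,
\begin{equation}\label{shadow}
\sup_{0\le t\le1}\|\vu_\ell-\vb_{n_\ell}-\vW_\ell\|_2\le C\big(\Gamma(\vW_\ell)+1\big)\le2C.
\end{equation}

\emph{Bounds for positive times.} Fix $0<\tau<1\le T$. By Proposition \ref{prop:split}, there is a divergence-free $\vf\in L^2$ such that, for large $n$, Proposition \ref{prop:back} applies on $[0,T]$ with $\vh=J_n(\vU-\vf)$. Call the solution $\tilde\vb_n$. The energy estimate for the difference of two smooth solutions gives $\|\vb_n-\tilde\vb_n\|_2\le C\|\vf\|_2$ on $[0,1]$. We also have $\int_0^1\|\vW_\ell\|_2\,dt\le\Gamma(\vW_\ell)<1$. Together with (\ref{shadow}), this yields
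\[\int_0^1\|\vu_\ell-\tilde\vb_{n_\ell}\|_2\,dt\le C,\]
with $C$ independent of $\ell$. For each large $\ell$, we can therefore start (\ref{relative}), with $\vA=\tilde\vb_{n_\ell}$, from a time $t_0\in(0,\tau)$ at which $\|\vu_\ell-\tilde\vb_{n_\ell}\|_2\le2C/\tau$. It follows that $\vu_\ell-\tilde\vb_{n_\ell}$ is bounded in $L^\infty((\tau,T),L^2)\cap L^2((\tau,T),H^1)$. Since $E_\rho(\vz)\le2\rho^{-4}\|\vz\|_2^2$, Proposition \ref{prop:back}(ii) shows that the sequence $\vu_\ell$ satisfies (\ref{tight}). Let $\vu$ be the limit provided by Lemma \ref{le:compact}.

\emph{The initial value.} By (\ref{shadow}), for $\tau<1$,
\[\|\vu_\ell\|_{L^2((0,\tau),\Lw24)}\le C\sqrt\tau+\|\vW_\ell\|_{L^2((0,\tau),\Lw24)}.\]
As $\vW_\ell$ converges in $L^2((0,1),\Lw24)$, the right-hand side tends to $0$ with $\tau$, uniformly in $\ell$. The subsequence of Lemma \ref{le:compact} thus converges to $\vu$ in $L^2((0,T),\Lw24)$, and we may pass to the limit in (\ref{weak}). Hence $\vu$ is a global weak solution with initial value $\vu_0$. Its other properties are given by Lemma \ref{le:compact}.
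\end{proof}

\begin{proof}[Proof of the non-existence statement]
Let $\phi\in\mathcal D$ be a nonzero divergence-free field supported in $\{1<|x|<2\}$, and let $\phi_j=\phi(2^{-j}\cdot)$. Set
\begin{equation}\label{counter}\vu_0=\sum_{j\ge1}j^{-1/2}\,2^{j/2}\phi_j.\end{equation}
Then $\|\vu_0\|^p_{\Lw p\gamma}\approx\sum_jj^{-p/2}2^{j(3+\frac p2-\gamma)}$, which is finite for $p>2$ and $\gamma\ge3+\frac p2$. Suppose that $\vu$ is a weak solution on $(0,T)$, and let
\[\epsilon_j^2=\int_0^T\!\!\int_{2^j<|x|<2^{j+1}}|\vu|^2\Phi_4\,dx\,dt.\]
We write (\ref{weak}) for the test field $\phi_j=\bP\phi_j$ and average over $t\in(0,T)$. The Cauchy--Schwarz inequality gives
\[j^{-1/2}\,2^{7j/2}\le C\big(2^{7j/2}\epsilon_j+2^{3j}\epsilon_j^2\big),\]
with $C$ independent of $j$. This contradicts $\sum\epsilon_j^2<+\infty$, and Theorem \ref{theo:main} is proved.
\end{proof}

We end with the case $p=2$, where the endpoint is included.

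\begin{proposition}\label{prop:L2}
Let $X=\Lw2\gamma$ with $0\le\gamma\le4$, or $X=L^2_{\rm uloc}$. Every divergence-free $\vu_0\in X$ has a global weak solution that belongs to $L^\infty((0,T),X)$ for every finite $T$. If $\gamma>4$, some divergence-free $\vu_0\in\Lw2\gamma$ has no weak solution.
\end{proposition}
\begin{proof}
Let $\vv=e^{t\Delta}\vu_0$, and apply Proposition \ref{prop:convex} on $(0,+\infty)$ to the subsolution $(\vv,-\vv\otimes\vv)$. The bound in $X$ follows by taking $\psi=\frac14\Phi_\gamma$, or by letting $\psi$ run over the translates of a fixed bump function. For $\gamma>4$, the field (\ref{counter}) belongs to $\Lw2\gamma$.
\end{proof}

\begin{thebibliography}{MNY24}

\bibitem[BKO25]{BKO25} A. Balakrishna, I. Kukavica and W. S. O\.za\'nski, \emph{A unified theory of existence of suitable weak solutions to the 3D incompressible Navier--Stokes equations for non-decaying initial data}, arXiv:2510.17107.

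\bibitem[BCT23]{BCT23} Z. Bradshaw, M. Chernobai and T.-P. Tsai, \emph{Global Navier--Stokes flows in intermediate spaces}, arXiv:2310.15142.

\bibitem[BKT22]{BKT22} Z. Bradshaw, I. Kukavica and T.-P. Tsai, \emph{Existence of global weak solutions to the Navier--Stokes equations in weighted spaces}, Indiana Univ. Math. J. 71 (2022).

\bibitem[BCV22]{BCV22} T. Buckmaster, M. Colombo and V. Vicol, \emph{Wild solutions of the Navier--Stokes equations whose singular sets in time have Hausdorff dimension strictly less than 1}, J. Eur. Math. Soc. 24 (2022).

\bibitem[BV19]{BV19} T. Buckmaster and V. Vicol, \emph{Nonuniqueness of weak solutions to the Navier--Stokes equation}, Ann. of Math. 189 (2019).

\bibitem[BMS21]{BMS21} J. Burczak, S. Modena and L. Sz\'ekelyhidi, \emph{Non uniqueness of power-law flows}, Comm. Math. Phys. 388 (2021).

\bibitem[CKN82]{CKN82} L. Caffarelli, R. Kohn and L. Nirenberg, \emph{Partial regularity of suitable weak solutions of the Navier--Stokes equations}, Comm. Pure Appl. Math. 35 (1982).

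\bibitem[Cal90]{Cal90} C. P. Calder\'on, \emph{Existence of weak solutions for the Navier--Stokes equations with initial data in $L^p$}, Trans. Amer. Math. Soc. 318 (1990).

\bibitem[CDP25]{CDP25} A. Cheskidov, M. Dai and S. Palasek, \emph{Instantaneous Type I blow-up and non-uniqueness of smooth solutions of the Navier--Stokes equations}, arXiv:2511.09556.

\bibitem[CH26]{CH26} A. Cheskidov and H. Hou, \emph{Global existence of smooth solutions to the Navier--Stokes equations for initial data with infinite energy}, arXiv:2610.18797.

\bibitem[CZZ24]{CZZ24} A. Cheskidov, Z. Zeng and D. Zhang, \emph{Existence and non-uniqueness of weak solutions with continuous energy to the 3D deterministic and stochastic Navier--Stokes equations}, arXiv:2407.17463.

\bibitem[CJ21]{CJ21} K. Choi and I.-J. Jeong, \emph{On vortex stretching for anti-parallel axisymmetric flows}, arXiv preprint (2021).

\bibitem[CP25]{CP25} M. P. Coiculescu and S. Palasek, \emph{Non-uniqueness of smooth solutions of the Navier--Stokes equations from critical data}, arXiv preprint (2025).

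\bibitem[FLR20]{FLR20} P. G. Fern\'andez-Dalgo and P. G. Lemari\'e-Rieusset, \emph{Weak solutions for Navier--Stokes equations with initial data in weighted $L^2$ spaces}, Arch. Ration. Mech. Anal. 237 (2020).

\bibitem[G\v S15]{GS15} Th. Gallay and V. \v Sver\'ak, \emph{Remarks on the Cauchy problem for the axisymmetric Navier--Stokes equations}, Confluentes Math. 7 (2015).

\bibitem[G\v S24]{GS24} Th. Gallay and V. \v Sver\'ak, \emph{Vanishing viscosity limit for axisymmetric vortex rings}, Invent. Math. 237 (2024).

\bibitem[GJZ26]{GJZ26} D. Guo, I.-J. Jeong and L. Zhao, \emph{Global dynamics of a single vortex ring}, arXiv:2602.20131.

\bibitem[KT20]{KT20} H. Kwon and T.-P. Tsai, \emph{Global Navier--Stokes flows for non-decaying initial data with slowly decaying oscillation}, Comm. Math. Phys. 375 (2020).

\bibitem[Lem99]{Lem99} P. G. Lemari\'e-Rieusset, \emph{Solutions faibles d'\'energie infinie pour les \'equations de Navier--Stokes dans $\R^3$}, C. R. Acad. Sci. Paris, S\'er. I, 328 (1999).

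\bibitem[Lem24]{Lem24} P. G. Lemari\'e-Rieusset, \emph{The Navier--Stokes problem in the 21st century}, second edition, CRC Press, 2024.

\bibitem[Lem25]{Lem25} P. G. Lemari\'e-Rieusset, \emph{Calder\'on splitting and weak solutions for Navier--Stokes equations with initial data in weighted $L^p$ spaces}, arXiv:2512.09770.

\bibitem[Ler34]{Ler34} J. Leray, \emph{Sur le mouvement d'un liquide visqueux emplissant l'espace}, Acta Math. 63 (1934).

\bibitem[MNY24]{MNY24} C. Miao, Y. Nie and W. Ye, \emph{Non-uniqueness of weak solutions to the Navier--Stokes equations in $\R^3$}, arXiv:2412.10404.

\end{thebibliography}

\end{document}
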